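\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\MM}{\mathcal{M}(G)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\gammahat}{\widehat{\gamma}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Pure point spectrum by Fej\'er averaging]
{Pure point spectrum for measure dynamical systems by Fej\'er averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Lenz and Strungaru that a square
integrable measure dynamical system on a locally compact Abelian group has pure
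point diffraction exactly when it has pure point dynamical spectrum. The main
implication and the location of the eigenvalues both come from one estimate,
whose proof uses only an invariant mean and a geometric sum.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the equivalence of pure point diffraction and pure
point dynamical spectrum, a basic fact in the theory of aperiodic order.

In that theory a solid is represented by a measure on a group $G$, and a type
of order by a translation invariant probability measure $m$ on the space of
such measures. Two spectra are attached to $m$. The diffraction measure
$\gammahat$ records second moments only; its atoms are the Bragg peaks. The
dynamical spectrum is that of the translation action $T$ on $L^2(m)$, and it
involves all observables. An argument of Dworkin \cite{Dwo} places the first
spectrum inside the second, and the inclusion can be strict \cite{EM}.
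Nevertheless, if one of them is pure point, then so is the other.
Lee/Moody/Solomyak \cite{LMS} proved this under finite local complexity,
Gou\'er\'e \cite{Gou} for point processes, and Baake/Lenz \cite{BL} for
translation bounded measures. Lenz/Strungaru \cite[Section~5]{LS} obtained the
general measurable version treated here. See \cite{LM} for a further extension
and \cite{BL2} for a survey.

The difficulty is to pass from the linear observables, which $\gammahat$
describes, to nonlinear functions of them. We know of two methods for this.
Both begin with the spectral representation of $T$, which turns atoms into
eigenfunctions. The algebraic method \cite{LMS,BL}, the shorter of the two, then
truncates the eigenfunctions, shows that the bounded functions in their closed
span form an algebra, and applies the Stone/Weierstrass theorem. It is close
to the usual construction of the Kronecker factor \cite{EFHN}. The other method
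\cite{Gou,LS,Len} characterizes point spectrum by almost periodicity, and
locates the eigenvalues by lifting orbits to a compact group.

Our aims are to
\begin{itemize}
\item derive pure point dynamical spectrum without the spectral theorem, strong
continuity, almost periodicity, compactifications, truncation, product lemmas
or the Stone/Weierstrass theorem,
\item locate the eigenvalues in the same step.
\end{itemize}
The idea is to write down the approximation by eigenfunctions directly. We
average the translates $T^tF$ of an observable $F$ against a product of Fej\'er
kernels built from finitely many Bragg peaks. The average is a finite sum of
eigenfunctions. Its distance from $F$ is controlled by $\|T^tF-F\|^2$, and this
quantity is controlled by $\gammahat$, whether or not $F$ is linear.

Three classical facts are quoted. One is the existence of $\gammahat$, without
which the theorem cannot be stated. The other two are the existence of an
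invariant mean, for the main implication, and the uniqueness theorem for Fourier
transforms, for the easy one.

The ingredients have a history. Products of Fej\'er kernels are Bochner's device
for approximating almost periodic functions \cite{Boc}; see
\cite[Ch.~VI]{Kat}, and \cite{HMP} for the related notion of a saturated
subgroup. Comparing the displacements $\|T^tF-F\|$ of different observables
goes back to \cite{Gou,LS} and is done systematically in \cite{Len}, the work
closest to ours. There the comparison serves to transfer almost periodicity.
Our contribution is to keep it as a quadratic inequality and to average that
inequality against the kernel.

One point of \cite{LS} needs correcting. It is asserted there, without
ergodicity, that the \emph{set} of eigenvalues is the group generated by the
Bragg peaks. This can fail, because that set need not be a group. We prove the
assertion for ergodic $m$, and for every $m$ we prove it for the group generated
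by the eigenvalues, which is the formulation of \cite{Len}.

Section~\ref{Point} contains the estimate, in an abstract Hilbert space.
Sections~\ref{Measure} and~\ref{Diffraction} set up the systems and their
diffraction; this material is standard and is included to keep the note
self-contained. The equivalence is Theorem~\ref{main} in
Section~\ref{Dynamical}. Section~\ref{Rate} records the rate of approximation
that the proof provides.

\section{Eigenfunctions of unitary representations}\label{Point}

In this section we show that a vector whose displacement is dominated by that of
finitely many characters lies close to a sum of eigenfunctions.

\medskip

Throughout, $G$ is a $\sigma$-compact locally compact Abelian group. We regard
the elements of its dual $\Ghat$ as functions on $G$ and write $\Ghat$
multiplicatively. Let $T$ be a homomorphism from $G$ to the unitary group of a
Hilbert space $\cH$, whose inner product is linear in the second argument. No
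continuity of $T$ is assumed. A vector $u\neq0$ is an \emph{eigenfunction} with
\emph{eigenvalue} $\lambda\in\Ghat$ if $T^tu=\lambda(t)u$ for all $t$.
Eigenfunctions with distinct eigenvalues are orthogonal. For $S\subset\Ghat$,
let $\cH_S$ be the closed span of the eigenfunctions with eigenvalues in $S$.
\emph{Pure point spectrum} means $\cH_{\Ghat}=\cH$.

Like every Abelian group, $G$ has an \emph{invariant mean}
\cite[Thm.~17.5]{HR}. This is a positive, translation invariant linear
functional $M$ on the space of all bounded functions on $G$, with $M(1)=1$. For
bounded $x:G\to\cH$, the Riesz representation theorem defines $M(x)\in\cH$ by
$\langle y,M(x)\rangle=M(\langle y,x(\cdot)\rangle)$. We write $M_t$ to indicate
the variable. For $\lambda\in\Ghat$, $s\in G$ and $f\in\cH$, invariance gives
\begin{equation}\label{mean}
 M(\lambda)=\lambda(s)M(\lambda),\qquad
 T^sM_t\big(\overline{\lambda(t)}\,T^tf\big)
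 =\lambda(s)\,M_t\big(\overline{\lambda(t)}\,T^tf\big).
\end{equation}
By the first identity, every character has mean $0$ or $1$.

\begin{lemma}\label{key}
Let $f\in\cH$, $\lambda_1,\dots,\lambda_d\in\Ghat$ and
$\varepsilon,a_1,\dots,a_d\geq0$ satisfy
\[
 \|T^tf-f\|^2\leq\varepsilon+\sum_{k=1}^d a_k\,|\lambda_k(t)-1|^2
 \qquad\text{for all }t\in G.
\]
For $n\in\NN$ put $S_n=\{\lambda_1^{j_1}\cdots\lambda_d^{j_d}:|j_k|<n\}$. Then
\[
 \dist(f,\cH_{S_n})^2\leq\varepsilon+\frac4n\sum_{k=1}^d a_k .
\]
In particular, $\dist(f,\cH_S)^2\leq\varepsilon$ for every subgroup $S$ of
$\Ghat$ containing $\lambda_1,\dots,\lambda_d$.
\end{lemma}

\begin{proof}
Put $w_k=|1+\lambda_k+\dots+\lambda_k^{n-1}|^2=n+\sum_{i\neq j}\lambda_k^{i-j}$
and $w=w_1\cdots w_d$. Sums of characters have nonnegative mean, so
$M(w)\geq n^d>0$. Fix $k$ and let $v=\prod_{l\neq k}w_l$. Then $w-nv$ is a sum of
characters, so $nM(v)\leq M(w)$. Summing the geometric series gives
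$|\lambda_k-1|^2w=|\lambda_k^n-1|^2v\leq4v$. Hence $p=w/M(w)$ satisfies
\begin{equation}\label{kernel}
 p\geq0,\qquad M(p)=1,\qquad M\big(p\,|\lambda_k-1|^2\big)\leq 4/n .
\end{equation}

As $p$ is a linear combination of the $\overline\lambda$ with $\lambda\in S_n$,
the vector $M_t(p(t)T^tf)$ lies in $\cH_{S_n}$ by \eqref{mean}. Let
$h=f-M_t(p(t)T^tf)=M_t\big(p(t)(f-T^tf)\big)$. Then
\[
 \|h\|^2=M_t\big(p(t)\re\langle h,f-T^tf\rangle\big)
 \leq\tfrac12\|h\|^2+\tfrac12M_t\big(p(t)\|f-T^tf\|^2\big).
\]
The hypothesis and \eqref{kernel} now give
$\|h\|^2\leq\varepsilon+\frac4n\sum_k a_k$.
\end{proof}

\section{Measure dynamical systems}\label{Measure}

In this section we recall the setting of \cite{LS}.

\medskip

Let $\MM$ be the space of complex Radon measures on $G$, that is, the dual of
$C_c(G)$. It carries the vague topology, the associated Borel $\sigma$-algebra,
and the action $\alpha_t\omega=\delta_t*\omega$. An $\alpha$-invariant
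probability measure $m$ on $\MM$ yields a unitary representation
$T^tF=F\circ\alpha_{-t}$ on $\cH=L^2(\MM,m)$. The linear observables are
\[
 f_\varphi(\omega)=\int_G\varphi(-s)\dd\omega(s),\qquad\varphi\in C_c(G).
\]
They satisfy $T^tf_\varphi=f_{\varphi(\cdot+t)}$.

\begin{definition}
An $\alpha$-invariant probability measure $m$ on $\MM$
\begin{itemize}
\item is \emph{square integrable} if $\omega\mapsto|\omega|(\varphi)$ lies in
$\cH$ for all $\varphi\in C_c(G)$,
\item satisfies \emph{(D)} if the finite products of functions
$g\circ f_\varphi$, with $g\in C_c(\CC)$ and $\varphi\in C_c(G)$, span a dense
subspace of $\cH$,
\item is \emph{ergodic} if every $T$-invariant element of $\cH$ is constant.
\end{itemize}
\end{definition}

From now on $m$ is invariant and square integrable. In particular,
$f_\varphi\in\cH$.

\section{The autocorrelation and the diffraction measure}\label{Diffraction}

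In this section we define $\gammahat$ and verify Dworkin's identity
\cite{Dwo,BL,LS}, which is the starting point of every proof of the theorem.

\medskip

For $\Phi\in C_c(G\times G)$ put
\[
 \Gamma(\Phi)=\int_{\MM}(\overline\omega\otimes\omega)(\Phi)\dd m(\omega).
\]
By a partition of unity, $\Phi$ is the uniform limit of a sequence of finite
sums of functions $\varphi_1\otimes\varphi_2$, all supported in one compact set.
So the integrand is a pointwise limit of continuous functions of $\omega$, hence
measurable. It is bounded by $\|\Phi\|_\infty|\omega|(\psi)^2$ whenever
$0\leq\psi\in C_c(G)$ and $\psi\otimes\psi=1$ on the support of $\Phi$. Thus
$\Gamma$ is a Radon measure on $G\times G$. Since $m$ is invariant, $\Gamma$ is
invariant under $(s,r)\mapsto(s+v,r+v)$ for each $v\in G$.

Fix $\sigma\in C_c(G)$ with Haar integral $1$. As in \cite{LS}, the
\emph{autocorrelation} of $m$ is the measure
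\[
 \gamma(\psi)=\int\psi(s-r)\,\sigma(r)\dd\Gamma(s,r),\qquad\psi\in C_c(G).
\]
Write $\widetilde\varphi(s)=\overline{\varphi(-s)}$ and
$\widehat\varphi(\lambda)=\int_G\overline{\lambda(s)}\varphi(s)\dd s$.

\begin{prop}\label{dworkin}
For all $\varphi\in C_c(G)$ one has
$\|f_\varphi\|^2=\gamma(\varphi*\widetilde\varphi)$.
\end{prop}

\begin{proof}
Let $\Phi(s,r)=\overline{\varphi(-s)}\varphi(-r)$. Then
$\|f_\varphi\|^2=\Gamma(\Phi)$ and
$\int_G\Phi(s+v,r+v)\dd v=(\varphi*\widetilde\varphi)(s-r)$. Inserting
$1=\int_G\sigma(r-v)\dd v$ and using the invariance of $\Gamma$, we get
\[
 \Gamma(\Phi)=\int_G\int\Phi(s,r)\sigma(r-v)\dd\Gamma\dd v
 =\int_G\int\Phi(s+v,r+v)\sigma(r)\dd\Gamma\dd v
 =\gamma(\varphi*\widetilde\varphi).
\]
Fubini's theorem applies because both integrands belong to $C_c(G^3)$.
\end{proof}

So $\gamma$ is positive definite. By \cite[\S4]{BF}, there is then a unique
positive Radon measure $\gammahat$ on $\Ghat$, the \emph{diffraction measure},
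with $\gamma(\varphi*\widetilde\varphi)=\int|\widehat\varphi|^2\dd\gammahat$ for
all $\varphi\in C_c(G)$. (The opposite sign convention reflects $\gammahat$,
which does not affect Theorem~\ref{main}.) Polarization gives
$\langle f_\varphi,f_\psi\rangle
=\int\overline{\widehat\varphi}\,\widehat\psi\dd\gammahat$.
Since $\varphi(\cdot+t)$ has Fourier transform
$\lambda\mapsto\lambda(t)\widehat\varphi(\lambda)$, it follows that
\begin{align}
 \langle f_\varphi,T^tf_\varphi\rangle
 &=\int_{\Ghat}\lambda(t)\,|\widehat\varphi(\lambda)|^2\dd\gammahat(\lambda),
 \label{corr}\\
 \|T^tf_\varphi-f_\varphi\|^2
 &=\int_{\Ghat}|\lambda(t)-1|^2\,|\widehat\varphi(\lambda)|^2
 \dd\gammahat(\lambda).\label{disp}
\end{align}
We call $\gammahat$ \emph{pure point} if its restriction to each compact set is
the sum of its atoms. In that case every finite measure
$|\widehat\varphi|^2\gammahat$ is also the sum of its atoms.

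\section{Pure point diffraction and pure point dynamical spectrum}
\label{Dynamical}

In this section we prove the theorem by inserting \eqref{disp} into
Lemma~\ref{key}. Let $L=\{\lambda\in\Ghat:\gammahat(\{\lambda\})>0\}$ be the set
of Bragg peaks, $S$ the group it generates, and $E$ the set of eigenvalues
of~$T$.

\begin{theorem}\label{main}
For a square integrable $\alpha$-invariant probability measure $m$ on $\MM$ with
property {\rm (D)}, these two statements are equivalent:
\begin{itemize}
\item[\rm (i)] the diffraction measure $\gammahat$ is pure point,
\item[\rm (ii)] the representation $T$ has pure point spectrum.
\end{itemize}
When they hold, $L\subset E\subset S$. Thus $S$ is the group generated by the
eigenvalues, and $E=S$ whenever $E$ is a group, in particular whenever $m$ is
ergodic.
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii). Each product in (D) has the form
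$F=g(f_{\varphi_1},\dots,f_{\varphi_r})$ with $g\in C_c(\CC^r)$. Let
$\varepsilon>0$. As $g$ is bounded and uniformly continuous, there is a $C$ with
$|g(x)-g(y)|^2\leq\varepsilon+C|x-y|^2$ for all $x,y\in\CC^r$. Integrating over
$m$ and using \eqref{disp}, we obtain
\begin{equation}\label{nonlinear}
 \|T^tF-F\|^2\leq\varepsilon+C\sum_{j=1}^r\|T^tf_{\varphi_j}-f_{\varphi_j}\|^2
 =\varepsilon+\int_{\Ghat}|\lambda(t)-1|^2\dd\nu(\lambda),
\end{equation}
where $\nu=C\sum_j|\widehat{\varphi_j}|^2\gammahat$ is a finite measure. By (i),
finitely many points $\lambda_1,\dots,\lambda_d\in L$ carry all but
$\varepsilon$ of its mass. Therefore
\[
 \|T^tF-F\|^2\leq5\varepsilon+\sum_{k=1}^d\nu(\{\lambda_k\})\,|\lambda_k(t)-1|^2
 \qquad\text{for all }t\in G,
\]
and Lemma~\ref{key} gives $\dist(F,\cH_S)^2\leq5\varepsilon$. Hence $F\in\cH_S$,
and $\cH_S=\cH$ by (D). This proves (ii). It also proves $E\subset S$, since an
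eigenfunction with eigenvalue outside $S$ would be orthogonal to $\cH_S$.

\smallskip

(ii) $\Longrightarrow$ (i). This is the usual argument. Expand
$f_\varphi=\sum_ku_k$ into countably many eigenfunctions with distinct
eigenvalues $\lambda_k\in E$, so that
$\langle f_\varphi,T^tf_\varphi\rangle=\sum_k\|u_k\|^2\lambda_k(t)$. A finite
Radon measure $\rho$ on $\Ghat$ is determined by the function
$t\mapsto\int\lambda(t)\dd\rho(\lambda)$ \cite[1.3.6]{Rud}. So \eqref{corr}
gives
\[
 |\widehat\varphi|^2\,\gammahat=\sum_k\|u_k\|^2\,\delta_{\lambda_k}.
\]
On any given compact subset of $\Ghat$ we can arrange $\widehat\varphi\neq0$, by
taking $\varphi\geq0$ with integral $1$ and support close to $0$. This proves
(i), and also $L\subset E$.

\smallskip

Finally, let $m$ be ergodic. The modulus of an eigenfunction is invariant, hence
a nonzero constant. So if $u,v$ are eigenfunctions with eigenvalues
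$\lambda,\mu$, then $u\overline v$ is an eigenfunction with eigenvalue
$\lambda\mu^{-1}$. As $1\in E$, the set $E$ is a group.
\end{proof}

\textbf{Remark.} The equality $E=S$ can fail for non-ergodic $m$. Take $G=\ZZ$
and let $m$ be uniformly distributed on the five Dirac combs $\delta_{2\ZZ+j}$,
$j=0,1$, and $\delta_{3\ZZ+j}$, $j=0,1,2$. A single $f_\varphi$ separates these
five points, so (D) holds. The representation $T$ is the sum of the regular
representations of $\ZZ/2\ZZ$ and $\ZZ/3\ZZ$, and has pure point spectrum. Its
eigenvalues are the four characters $t\mapsto z^t$ with $z^2=1$ or $z^3=1$.
They do not form a group.

\section{Approximation by eigenfunctions}\label{Rate}

In this section we note that the proof is quantitative. Neither (D) nor any
assumption on the spectrum is needed for this.

\begin{coro}
Let $g:\CC^r\to\CC$ be $1$-Lipschitz, let
$F=g(f_{\varphi_1},\dots,f_{\varphi_r})$, and let
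$\nu=\sum_j|\widehat{\varphi_j}|^2\gammahat$. For any finite set
$A=\{\lambda_1,\dots,\lambda_d\}\subset\Ghat$ and $n\in\NN$, with $S_n$ as in
Lemma~\ref{key},
\[
 \dist(F,\cH_{S_n})^2\leq4\,\nu(\Ghat\setminus A)+\frac4n\,\nu(A).
\]
\end{coro}

\begin{proof}
Here \eqref{nonlinear} holds with $\varepsilon=0$ and $C=1$. Bound its integrand
by $4$ outside $A$ and apply Lemma~\ref{key}.
\end{proof}

\end{document}
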